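\documentclass[12pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\rg}{\mathrm{g}}
\newcommand{\rh}{\mathrm{h}}
\newcommand{\hrg}{\widehat{\rg}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\hxi}{\widehat{\xi}}
\newcommand{\htheta}{\widehat{\theta}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\Sch}{\mathrm{Sch}}
\newcommand{\half}{\tfrac12}
\newcommand{\et}{\qquad\&\qquad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\sc Schr\"odinger manifolds from the null cone}
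\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This article gives a short, coordinate-free proof of the theorem of Duval and
Lazzarini that the homogeneous Schr\"odinger spacetime is a
Poincar\'e-Schr\"odinger manifold with a conformal Bargmann structure at
infinity. A certain section of the null cone of $\bbR^{k+2,2}$ is a Bargmann
manifold for every $k$. In spatial dimension $d$, the section with $k=d$ gives
the boundary, and one half of the section with $k=d+1$ gives the bulk with its
boundary already attached. The axioms then follow from one rescaling of the
cone. The argument is global, holds for all $d\geq1$, and also shows that the
values of the two parameters in the theorem are the only possible ones.
\end{abstract}

\tableofcontents

\section{Introduction}\label{Intro}

The free Schr\"odinger equation has more symmetries than those of Galilei, as
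Jackiw \cite{Jack}, Niederer \cite{Nie}, and Hagen \cite{Hag} found in 1972.
The resulting Schr\"odinger group was later understood as a group of conformal
transformations of a \emph{Bargmann manifold}, a Lorentz manifold fibred over
non-relativistic spacetime by a parallel null vector field \cite{DBKP,DGH}. It
reappeared as a group of isometries in the work of Son \cite{Son} and of
Balasubramanian and McGreevy \cite{Bala} on non-relativistic holography, through
the $(d+3)$-dimensional metric
\begin{equation}\label{SonMetric}
\hrg=\frac{|dx|^2+2\,dt\,ds+dr^2}{r^2}-\frac{dt^2}{r^4},
\qquad x\in\bbR^d.
\end{equation}

Duval and Lazzarini \cite{DL} connected the two pictures. Adapting the
Poincar\'e metrics of Fefferman and Graham \cite{FG}, they defined
\emph{Schr\"odinger manifolds}, whose conformal infinity is a conformal Bargmann
structure. Their main theorem \cite[Theorem 5.14]{DL} states that a homogeneous
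space of the Schr\"odinger group, on which (\ref{SonMetric}) is the local form
of the metric, is such a manifold. They build the bulk and the boundary
separately, relate them by a limit in the radius of the bulk, and check the
axioms by computation in a Poincar\'e chart, which covers neither space.

Our aim is to prove this theorem, restated as Theorem \ref{main} below, with a
single construction for both spaces. Write vectors of $\bbR^{k+2,2}$ as
$(y,a,b)\in\bbR^k\times\bbC\times\bbC$, and consider
\[
B_k=\{\,|y|^2+2\re(\bar ab)=0,\ |a|=1\,\}.
\]
This section of the null cone is a Bargmann manifold, for reasons that take a
few lines. The half $y^{d+1}\geq0$ of $B_{d+1}$ has boundary $B_d$, and division
by $y^{d+1}$ maps its interior conformally onto the bulk. So the conformal
completion is given from the start, with all the tensors smooth on it.

The ingredients have clear precedents. Sections of the null cone go back to
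Dirac \cite{Dir}, and it is classical that anti-de Sitter (AdS) space is
conformal to half of an Einstein universe; see \cite[Section 2.2]{AGMOO}. The
manifold $B_k$ is a plane wave, and symmetric plane waves were realized as
intersections of two quadrics in \cite{BFP}. Duval, Hassa\"{\i}ne, and Horv\'athy
\cite{DHH} observed in coordinates that (\ref{SonMetric}), and AdS itself, are
conformal to Bargmann spaces with $d+1$ spatial dimensions. The expression of
(\ref{SonMetric}) as a Kerr-Schild deformation of AdS is in \cite{DHH,DL} and in
the work of Hartong and Rollier \cite{HR}, who derive local Fefferman-Graham
expansions from it. On the boundary, the normalization $|a|=1$, and the idea of
showing that the null vector field is both Killing and closed, are taken from
\cite[Section 5.3]{DL}.

We know of no other published proof of the theorem. The closest work is that of
Blau, Hartong, and Rollier \cite{BHR1,BHR2}, who found global coordinates for
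(\ref{SonMetric}) and showed that they cover the AdS hyperboloid. A second proof
can be assembled by writing the objects of \cite{DL} in those coordinates. It
requires one to produce the chart, to show that it is onto, and to pull back the
ambient tensors. What we add is the observation that the boundary argument, run
one dimension higher, makes all of this unnecessary. Our proof uses no chart, no
limit, and no structure theory of the Schr\"odinger group. The only curvature it
needs is that of a hyperboloid, and no result of \cite{DL} is assumed.

The plan is the following.

Section \ref{Defs} recalls the definitions and proves an elementary lemma on
null deformations of a metric.

Section \ref{Model} introduces the bulk and the boundary of \cite{DL} in complex
notation, and shows that the bulk is a whole hyperboloid.

Section \ref{Cone} contains the construction and the proof of the theorem. It
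ends with remarks on homogeneity and on coordinates.

Section \ref{Conclusion} sums up.

\section{Bargmann structures and Schr\"odinger manifolds}\label{Defs}

We write $\rg(\xi)$ for the $1$-form associated with a vector field $\xi$ by a
metric $\rg$. The spatial dimension is $d\geq1$ throughout.

\subsection{Conformal Bargmann structures}

A \emph{Bargmann manifold} $(M,\rg,\xi)$ is a Lorentz manifold which is a
principal bundle with group $(\bbR,+)$ or $\mathrm{U}(1)$, and whose fundamental
vector field $\xi$ is null and parallel \cite{DBKP}. Its \emph{clock} is
$\theta=\rg(\xi)$. The associated \emph{conformal Bargmann structure}
$(M,[\rg],\xi)$ is its class under the rescalings $\rg\mapsto\Omega^2\rg$ with
$d\Omega\wedge\theta=0$ \cite[Definition 2.4]{DL}.

\subsection{Poincar\'e metrics \& Schr\"odinger manifolds}

Let $\dim M=d+2$, and let $\hM$ be a manifold with boundary $M$, identified with
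an open neighborhood of $M\times\{0\}$ in $M\times[0,\infty)$. A \emph{defining
function} $\rho$ is positive on $\Int(\hM)$, with $\rho=0$ and $d\rho\neq0$ on
$M$. A Lorentz metric $\rg^+$ on $\Int(\hM)$ has \emph{conformal infinity}
$(M,[\rg])$ if $\rho^2\rg^+$ extends to a smooth metric on $\hM$ whose
restriction to $TM$ lies in $[\rg]$. It is a \emph{Poincar\'e metric} \cite{FG}
if, in addition,
\begin{equation}\label{Einstein}
\Ric(\rg^+)+(d+2)\,\rg^+=0
\end{equation}
holds asymptotically at $M$. The order of vanishing required will not matter:
below, the left-hand side is either identically zero or unbounded at $M$.

\begin{defi}[{\cite[Definition 3.3]{DL}}]\label{SchDef}
Let $(M,[\rg],\xi)$ be a conformal Bargmann structure, $\hrg$ a Lorentz metric
on $\Int(\hM)$, and $\hxi$ a nowhere vanishing null Killing vector field of
$\hrg$. The triple $(\hM,\hrg,\hxi)$ is a \emph{(Poincar\'e-)Schr\"odinger
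manifold} for $(M,[\rg],\xi)$ if the following hold, with the normalization
$\mu=1$:
\begin{enumerate}
\item[(S1)] $\hxi$ extends smoothly to $\hM$, and equals $\xi$ along $M$;
\item[(S2)] $\hrg^{\,-1}$ extends smoothly to $\hM$, and equals
$\mu\,\xi\otimes\xi$ along $M$;
\item[(S3)] $\rg^+=\hrg+\mu\,\hrg(\hxi)\otimes\hrg(\hxi)$ is a Poincar\'e metric
for $(M,[\rg])$.
\end{enumerate}
\end{defi}

The passage between $\rg^+$ and $\hrg$ is governed by a standard fact about
Kerr-Schild metrics; compare \cite[Proposition 3.4]{DL} and \cite{HR}.

\begin{lem}\label{KS}
Let $\eta$ be a null Killing vector field of a Lorentz metric $\gamma$, and put
$\vartheta=\gamma(\eta)$. For each $\mu\in\bbR$, the tensor
$\gamma_\mu=\gamma-\mu\,\vartheta\otimes\vartheta$ is a Lorentz metric for which
$\eta$ is null and Killing, and
\begin{equation}\label{KSformulas}
\gamma_\mu(\eta)=\vartheta
\et
\gamma_\mu^{-1}=\gamma^{-1}+\mu\,\eta\otimes\eta.
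\end{equation}
\end{lem}

\begin{proof}
Since $\vartheta(\eta)=0$, we have $\gamma_\mu(\eta)=\vartheta$, and $\eta$ is
null for $\gamma_\mu$. For any covector $\alpha$,
\[
\gamma_\mu\big(\gamma^{-1}\alpha+\mu\,\alpha(\eta)\,\eta\big)
=\alpha-\mu\,\alpha(\eta)\,\vartheta+\mu\,\alpha(\eta)\,\vartheta=\alpha,
\]
which gives the inverse. Thus $\gamma_\mu$ never degenerates as $\mu$ varies,
and it keeps the signature of $\gamma$. The flow of $\eta$ preserves $\gamma$
and $\eta$, hence $\gamma_\mu$.
\end{proof}

\section{The homogeneous model in ambient space}\label{Model}

\subsection{Complex notation for the ambient space}

For $k\geq1$, let $V_k=\bbR^k\times\bbC\times\bbC$, with elements $X=(y,a,b)$.
We give it the real symmetric bilinear form $G$, of signature $(k+2,2)$, and the
endomorphism $Z$ defined by
\begin{equation}\label{GZ}
\boxed{\;G(X,X)=|y|^2+2\re(\bar ab)\et ZX=(0,0,ia).\;}
\end{equation}
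For $k=d$ these are the ambient metric and the nilpotent element $Z_0$ of
\cite{DL}: in the coordinates used there, $y=(x^1,\ldots,x^d)$,
$a=x^{d+4}+ix^{d+1}$, and $b=x^{d+3}+ix^{d+2}$. We have $Z^2=0$ and
\begin{equation}\label{skew}
G(ZX,X')=\im(\bar a\,a').
\end{equation}
So $Z$ is skew, and its image is totally null. The vector field $X\mapsto ZX$ is
therefore null, it vanishes only where $a=0$, and its flow
$X\mapsto X+\tau ZX$ preserves $G$ and $a$.

\subsection{The bulk and the boundary}

For $\lambda<0$ and $\mu\in\bbR$, the bulk of \cite{DL} is
\begin{equation}\label{bulk}
\hM_\lambda=\{X+\lambda Y\in V_d \mid G(X,X)=G(Y,Y)=0,\ G(X,Y)=1,\ ZY=0\}.
\end{equation}
It carries the metric $\hrg_\lambda$ induced by $G$, and the tensors
\begin{equation}\label{bulkTensors}
\hxi(Q)=ZQ,\qquad
\htheta=\hrg_\lambda(\hxi),\qquad
\hrg_{\lambda,\mu}=\hrg_\lambda-\mu\,\htheta\otimes\htheta.
\end{equation}
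The boundary of \cite{DL} is
\begin{equation}\label{boundary}
M=\{X\in V_d\mid G(X,X)=0,\ ZX\neq0\}/\bbR^*,
\end{equation}
with the metric $\rg$ induced by $G/|a|^2$, and the projection $\xi$ of the
vector field $X\mapsto ZX$.

Note that $M$ lies in projective space. Accordingly, when attaching it,
\cite[Section 3.1 and Figure 1]{DL} regards the bulk as a subset of projective
space too, which identifies $Q$ with $-Q$. We will treat both $\hM_\lambda$ and
its projective image $\hM_\lambda/\{\pm1\}$.

\begin{lem}\label{hyperboloid}
Put $\ell=\sqrt{-2\lambda}$. Then $\hM_\lambda$ is the whole AdS hyperboloid
$G(Q,Q)=-\ell^2$, and $a\neq0$ on it. The metric $\hrg_\lambda$ is Lorentzian,
$\hxi$ is a nowhere vanishing null Killing vector field for it, and
\begin{equation}\label{Ricci}
\Ric(\hrg_\lambda)=-(d+2)\,\ell^{-2}\,\hrg_\lambda.
\end{equation}
\end{lem}

\begin{proof}
Every point of (\ref{bulk}) has square $2\lambda$. Conversely, let $Q=(y,a,b)$
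have square $2\lambda$. Then $a\neq0$, for otherwise $G(Q,Q)=|y|^2\geq0$. The
vector $Y=(0,0,a/|a|^2)$ is null, with $ZY=0$ and $G(Q,Y)=1$, so that $Y$ and
$X=Q-\lambda Y$ satisfy the conditions in (\ref{bulk}).

The claims about $\hxi$ now follow from the properties of $Z$ listed after
(\ref{skew}). The unit normal $Q/\ell$ is timelike, with shape operator
$\pm\ell^{-1}\mathrm{Id}$. Hence $\hrg_\lambda$ is Lorentzian and, by the Gauss
equation, has constant curvature $-\ell^{-2}$ (see \cite[Chapter 4]{ON}). In
dimension $d+3$ this gives (\ref{Ricci}).
\end{proof}

\begin{rmk}
It follows that $\hM_\lambda\cong\bbR^{d+2}\times S^1$. This corrects the
topology $(\bbR^{d+2}\setminus\{0\})\times S^1$ given in
\cite[Proposition 5.2]{DL}. The statement of the main theorem is not affected.
\end{rmk}

\section{Schr\"odinger manifolds as halves of Bargmann manifolds}\label{Cone}

\subsection{A Bargmann section of the null cone}

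Define
\begin{equation}\label{Bk}
\boxed{\;B_k=\{X\in V_k\mid G(X,X)=0,\ |a|=1\}.\;}
\end{equation}
Let $\rg_k$ be the tensor induced on it by $G$, and put $\xi_k(X)=ZX$. A null
line on which $a\neq0$ meets $B_k$ in two opposite points. Comparing with
(\ref{boundary}), we see that
\begin{equation}\label{MisB}
(M,\rg,\xi)=(B_d,\rg_d,\xi_d)/\{\pm1\}.
\end{equation}

\begin{pro}\label{Bargmann}
For every $k\geq1$, the triple $(B_k,\rg_k,\xi_k)$ and its quotient by
$\{\pm1\}$ are Bargmann manifolds of dimension $k+2$.
\end{pro}

\begin{proof}
The tangent space of the null cone at $X$ is $X^\perp$. As $|a|^2$ is
homogeneous of degree two, $B_k$ is a hypersurface of the cone transverse to its
generators. So $T_XB_k$ is isometric to $X^\perp/\bbR X$, which has signature
$(k+1,1)$.

The flow of $Z$ preserves $G$ and $a$, so $\xi_k$ is tangent to $B_k$ and
Killing; it is also null. By (\ref{skew}), the $1$-form
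$\rg_k(\xi_k)=\im(\bar a\,da)$ is the pull-back by $a$ of the angle form of the
unit circle, and is therefore closed. The symmetric and skew parts of its
covariant derivative both vanish, so $\xi_k$ is parallel.

At time $\tau$, the flow adds $\tau$ to the function $s=\im(\bar ab)$. It thus
identifies $B_k$ with the trivial principal bundle $s^{-1}(0)\times\bbR$.
Finally, $X\mapsto-X$ acts freely and preserves $\rg_k$, $\xi_k$, and $s$, so
all of this passes to the quotient.
\end{proof}

\subsection{Conformal infinity from one dimension higher}

Single out the last component of $y\in\bbR^{d+1}$ and call it $r$. Then
$V_{d+1}=V_d\times\bbR$ has elements $(X,r)$, quadratic form $G(X,X)+r^2$, and
$Z(X,r)=(ZX,0)$. We set
\begin{equation}\label{N}
\boxed{\;N=\{(X,r)\in B_{d+1}\mid r\geq0\},\qquad
\rh=\rg_{d+1},\qquad \zeta=\xi_{d+1}.\;}
\end{equation}
The locus $r=0$ in $N$ is $B_d$. By definition, $\rh$ induces $\rg_d$ on it, and
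$\zeta$ restricts to $\xi_d$. Moreover, when $|a|=1$, adding $\half r^2a$ to $b$
adds $r^2$ to $G(X,X)$. Hence
\begin{equation}\label{collar}
N\longrightarrow B_d\times[0,\infty),\qquad
\big((y,a,b),r\big)\longmapsto\big((y,a,b+\half r^2a),r\big)
\end{equation}
is a diffeomorphism, and $r$ is a defining function for $\partial N=B_d$.

\begin{pro}\label{conformal}
The map $(X,r)\mapsto Q=\ell X/r$ is a diffeomorphism from $\Int(N)$ onto
$\hM_\lambda$, under which
\begin{equation}\label{key}
\boxed{\;\hrg_\lambda=\frac{\ell^2}{r^2}\,\rh\et\hxi=\zeta.\;}
\end{equation}
\end{pro}

\begin{proof}
On $N$ we have $G(X,X)=-r^2$, so $G(Q,Q)=-\ell^2$. By Lemma \ref{hyperboloid},
the map takes values in $\hM_\lambda$, and $Q\mapsto(Q,\ell)/|a(Q)|$ is a smooth
inverse. The map is linear in $X$ and the flow of $Z$ fixes $r$, so it sends
$\zeta$ to $\hxi$.

Write $W=(X,r)$ and $f=\ell/r$, so that $(Q,\ell)=fW$. Differentiating gives
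$(dQ,0)=f\,dW+W\,df$. Since $W$ stays on the null cone of $V_{d+1}$, we have
$G(W,W)=G(W,dW)=0$. Therefore $G(dQ,dQ)=f^2\,G(dW,dW)=f^2\,\rh$.
\end{proof}

\subsection{Main result: the theorem of Duval and Lazzarini}

The involution $\sigma(X,r)=(-X,r)$ acts freely on $N$ and preserves $\rh$,
$\zeta$, and $r$. It commutes with (\ref{collar}), and it corresponds to
$Q\mapsto-Q$ in the interior. Thus $\hM_\lambda$ is the interior of
$N\cong B_d\times[0,\infty)$, and its projective image is the interior of
$N/\sigma\cong M\times[0,\infty)$.

\begin{thm}\label{main}
Let $d\geq1$, $\lambda<0$, and $\mu\in\bbR$. Then $(M,[\rg],\xi)$ is a conformal
Bargmann structure. The triple $(\hM_\lambda,\hrg_{\lambda,\mu},\hxi)$, viewed
in projective space and completed to $N/\sigma$, is a Poincar\'e-Schr\"odinger
manifold with boundary $(M,[\rg],\xi)$ if and only if
\[
\lambda=-\half\et\mu=1.
\]
The same holds for the hyperboloid $\hM_\lambda$ itself, completed to $N$, with
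boundary the double cover $(B_d,[\rg_d],\xi_d)$ of $(M,[\rg],\xi)$.
\end{thm}

\begin{proof}
Both boundaries are Bargmann manifolds, by (\ref{MisB}) and Proposition
\ref{Bargmann}. We check the axioms on $N$. Every tensor involved is
$\sigma$-invariant, so the conclusions hold on $N/\sigma$ as well.

By Lemmas \ref{hyperboloid} and \ref{KS}, the tensor $\hrg_{\lambda,\mu}$ is a
Lorentz metric, and $\hxi$ is a nowhere vanishing null Killing vector field for
it.

By (\ref{key}), the field $\hxi$ extends to $N$ as $\zeta$, which equals $\xi_d$
on the boundary. This is (S1).

By (\ref{KSformulas}) and (\ref{key}),
\[
\hrg_{\lambda,\mu}^{\,-1}=\frac{r^2}{\ell^2}\,\rh^{-1}+\mu\,\zeta\otimes\zeta .
\]
The right-hand side is smooth on $N$ and equals $\mu\,\xi_d\otimes\xi_d$ at
$r=0$. This is (S2), and it is normalized exactly when $\mu=1$.

By (\ref{KSformulas}) again, $\hrg_{\lambda,\mu}(\hxi)=\htheta$, so the metric
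$\rg^+$ of (S3) is $\hrg_\lambda$. With the defining function $\rho=r/\ell$,
Equation (\ref{key}) reads $\rho^2\rg^+=\rh$. This is a smooth Lorentz metric on
$N$ inducing $\rg_d$ on the boundary, so $\rg^+$ has the required conformal
infinity. Lastly, (\ref{Ricci}) gives
\[
\Ric(\rg^+)+(d+2)\,\rg^+=(d+2)\,\frac{\ell^2-1}{r^2}\,\rh .
\]
This vanishes identically if $\ell=1$, and is unbounded at the boundary
otherwise. Hence (S3) holds exactly when $\lambda=-\half$.
\end{proof}

The following remarks are not needed for the proof.

\begin{rmk}[Homogeneity]
The Schr\"odinger group $\Sch(d+1,1)$ of \cite{DL} consists of the linear
isometries of $V_d$ that commute with $Z$. It preserves $\hrg_{\lambda,\mu}$,
$\hxi$, $[\rg]$, and $\xi$, since these are built from $G$ and $Z$. It contains
the flow of $Z$ and the maps
\begin{align*}
(y,a,b)&\longmapsto(y,\ Sa,\ {}^tS^{-1}b),
&&S\in\mathrm{SL}(2,\bbR),\\
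(y,a,b)&\longmapsto\big(y-(\re a)v,\ a,\ b+v\cdot y-\half(\re a)|v|^2\big),
&&v\in\bbR^d.
\end{align*}
Here $S$ acts on $\bbC=\bbR^2$, and the first map commutes with $Z$ because
${}^tS\,i\,S=i$. Given $X$ with $a\neq0$, use the first family to make $a=1$,
the second to make $y=0$, and the flow of $Z$ to make $b$ real. The result is
$(0,1,\half G(X,X))$. So the group is transitive on $\hM_\lambda$ and on $M$.
\end{rmk}

\begin{rmk}[The double cover]
The functions $(y,a,s)$ identify $B_d$ with $\bbR^d\times S^1\times\bbR$, and
$-1$ acts by $(y,a,s)\mapsto(-y,-a,s)$. For odd $d$, the manifold $M$ is thus
non-orientable and cannot bound the orientable hyperboloid. The projective
convention of \cite{DL} is therefore needed to obtain $M$ itself as the
boundary.
\end{rmk}

\begin{rmk}[Global coordinates]
On $B_k$, write $a=e^{it}$ and $b=e^{it}(is-\half|y|^2)$. Substitution gives the
plane wave $\rg_k=|dy|^2+2\,dt\,ds-|y|^2dt^2$, with clock $dt$. For $k=d+1$ this
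says that $\rh=dr^2+\rg_d-r^2dt^2$ in the product (\ref{collar}). For
$\lambda=-\half$ and $\mu=1$ we obtain
\[
\rg^+=\frac{dr^2+\rg_d-r^2dt^2}{r^2}
\et
\hrg_{-\frac12,1}=\rg^+-\frac{dt^2}{r^4}.
\]
So $\rg^+$ is globally in Fefferman-Graham normal form, and is even in $r$. Up
to the sign of $s$, the second metric is the global metric of \cite{BHR1}.
\end{rmk}

\begin{rmk}[The Poincar\'e patch]
With a new meaning for the letters $t$, $s$, $r$, the half $\re a>0$ of
$\hM_{-\frac12}$ is parametrized by
\[
Q=\frac1r\Big(x,\ 1+it,\ is-ts-\half(|x|^2+r^2)\Big),\qquad r>0.
\]
The rescaling argument of Proposition \ref{conformal}, applied to the null
vector $(rQ,r)$, gives $\rg^+=r^{-2}(|dx|^2+2\,dt\,ds+dr^2)$. Here
$\hxi=\partial/\partial s$ and $\htheta=dt/r^2$, so $\hrg_{-\frac12,1}$ is the
metric (\ref{SonMetric}).
\end{rmk}

\section{Conclusion}\label{Conclusion}

The bulk and the boundary in the theorem of Duval and Lazzarini come from
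consecutive members of one family of Bargmann manifolds. The inclusion
$B_d\subset B_{d+1}$ attaches the boundary, the identity (\ref{key}) supplies the
conformal factor, and the Kerr-Schild formula turns these into the axioms of a
Schr\"odinger manifold. The value $\lambda=-\half$ fixes the radius of the
hyperboloid, and $\mu=1$ fixes the boundary value of the inverse metric.

The argument relies on the flat ambient space, and so concerns the homogeneous
model only. We have not addressed the question, raised in \cite{DL}, of the
existence and uniqueness of a Schr\"odinger manifold for an arbitrary conformal
Bargmann structure.

\end{document}
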